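\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\St{{\rm St}}
\def\Z{{\rm Z}}
\def\Hom{{\rm Hom}}
\def\Herm{{\rm Herm}}
\def\Nrd{{\rm Nrd}}
\def\trd{{\rm trd}}
\def\val{{\rm val}}
\def\diag{{\rm diag}}
\def\CC{\mathbb{C}}
\def\Fl{\overline{\mathbb{F}}_\ell}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\Zl{\overline{\mathbb{Z}}_\ell}
\def\Ss{\mathcal{S}}
\def\Pp{\mathcal{P}}
\def\Ii{\mathcal{I}}
\def\KK{\mathbf{K}}
\def\JJ{\mathbf{J}}
\def\rr{\mathbf{r}}
\def\lf{\boldsymbol{l}}

\title{Symplectic periods for quaternionic $\GL_n(D)$ in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11F70}
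\keywords{Discrete series, Modular representations, Quaternionic Hermitian forms,
Symplectic periods}

\begin{document}

\begin{abstract}
Let $D$ be the quaternion division algebra over an arbitrary non-Archimedean local
field, of residue characteristic $p$. We classify the discrete series, and more
generally the generic irreducible representations, of $\GL_n(D)$ which have an
$\Sp_n(D)$-period, with coefficients in $\CC$ or in $\Fl$ for any prime $\ell\neq p$.
Over $\CC$, the answer for discrete series is the one conjectured by Prasad. Modulo
$\ell$, new distinguished representations appear, and we determine all of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field whose residue field has characteristic $p$ and
cardinality $q$, and let $D$ be the quaternion division algebra over $F$. The group
$G=\GL_n(D)$ contains the isometry group $H=\Sp_n(D)$ of a Hermitian form. A
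representation of $G$ is called \emph{distinguished} if it has a non-zero $H$-invariant
linear form. The study of these representations was begun by Verma \cite{Ve1}.

Prasad conjectured that a complex discrete series representation of $G$ is distinguished
exactly when it is cuspidal and its Jacquet--Langlands transfer to $\GL_{2n}(F)$ is not.
This condition forces $n$ to be odd. Matringe, S\'echerre, Stevens and Suzuki
\cite{MSSS} proved the conjecture for $F$ of characteristic $0$ and $p\neq2$. Still in
characteristic $0$, Matringe \cite{Ma2} has since removed the condition on $p$ (see
\cite{Ve2} Section 3), and Verma \cite{Ve2} has classified the distinguished tempered
representations.

These results concern complex representations. With coefficients in $\Fl$, distinction
has been studied for other pairs, notably by Kurinczuk--Matringe--S\'echerre \cite{KMS}
for Galois involutions and by Zou \cite{Zou} for unitary involutions. A basic difficulty
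is that a cuspidal representation need not be \emph{supercuspidal}: it may be a
subquotient of a properly induced representation.

\subsection{}
We make no assumption on $F$, and we let the coefficient field $R$ be $\CC$ or $\Fl$,
with $\ell\neq p$. Let $\nu$ be the character $|\Nrd|$, with values in $R^\times$.

M\'inguez and S\'echerre \cite{MS1,MS2} attach to a cuspidal irreducible
$R$-representation $\rho$ an integer $r=r(\rho)\in\{1,2\}$ (see \S\ref{types}). When
$R=\CC$, one has $r=2$ if and only if the Jacquet--Langlands transfer of $\rho$ is not
cuspidal (\cite{MSSS} Section 4). Let $e(\rho)$ be the number of classes among the
$\rho\nu^{ri}$, $i\in\mathbb{Z}$, except that $e(\rho)=\ell$ if there is only one. For
$1\leq k<e(\rho)$, the product
\[
\rho\nu^{r(1-k)/2}\times\rho\nu^{r(3-k)/2}\times\dots\times\rho\nu^{r(k-1)/2}
\]
has a generalized Steinberg quotient $\St_k(\rho)$. We call these representations the
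\emph{discrete series}, and put $r(\St_k(\rho))=r(\rho)$. They include all cuspidal
irreducible representations. Over $\CC$, they are the usual discrete series.

\begin{theo}\label{main}
Let $F$ be any non-Archimedean local field, and let $R$ be $\CC$ or $\Fl$ with
$\ell\neq p$. A discrete series $R$-representation $\pi$ of $\GL_n(D)$ is distinguished
by $\Sp_n(D)$ if and only if
\begin{enumerate}
\item $r(\pi)=2$, and
\item either $\pi$ is supercuspidal or $\pi\nu\simeq\pi$.
\end{enumerate}
\end{theo}

Over $\CC$, one never has $\pi\nu\simeq\pi$, so this is Prasad's conjecture for every
$F$, characteristic $2$ included. Modulo $\ell$, both the cuspidality and the parity
predicted by the conjecture can fail.

\begin{coro}\label{cor}
\begin{enumerate}
\item If $\ell\neq2$, a cuspidal irreducible $\Fl$-representation of $G$ is
distinguished if and only if it is the reduction of a distinguished cuspidal
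$\Ql$-representation. In particular, $n$ must then be odd.
\item If $\ell=2$, distinguished cuspidal irreducible representations exist for every
$n$.
\item If $q\equiv1\bmod\ell$ and $n<\ell$, the Steinberg $\Fl$-representation of $G$ is
distinguished.
\end{enumerate}
\end{coro}

\subsection{}
Call an irreducible representation \emph{generic} if it is a product of discrete series.
Over $\CC$, tempered irreducible representations are generic.

\begin{theo}\label{generic}
Let $F$ and $R$ be as in Theorem \ref{main}, and let
$\pi=\delta_1\times\dots\times\delta_N$ be an irreducible product of discrete series.
Then $\pi$ is distinguished if and only if the $\delta_i$ can be partitioned into
\begin{enumerate}
\item[(a)] singletons $\{\delta\}$, with $\delta$ distinguished,
\item[(b)] pairs $\{\delta\nu,\delta\}$,
\item[(c)] pairs $\{\St_{k+1}(\rho),\St_k(\rho)\}$, with $\rho$ cuspidal and
distinguished.
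\end{enumerate}
\end{theo}

\subsection{}
All our arguments are local. The complex cuspidal case, which we need for every $F$, is
settled in Section \ref{complex}. We apply the geometric lemma to a few small products,
with their factors taken in different orders. A lifting argument then shows that a
distinguished cuspidal $\Fl$-representation $\rho$ has $r(\rho)=2$ (Section
\ref{necessary}).

\subsection{}
For $\ell$ odd, the rest of Theorem \ref{main} is governed by one bilinear form
$B_\rho$. It is obtained by integrating the product of two relative matrix coefficients
of $\rho$.
\begin{itemize}
\item If $B_\rho=0$, certain open intertwining periods have no pole. This produces two
independent invariant forms on an induced representation, which cannot then be
irreducible. If it has length $2$, its irreducible quotient is distinguished.
\item If $B_\rho\neq0$, the type of $\rho$ is a direct summand of a permutation module.
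This forces $\rho$ to have a distinguished lift, and it excludes $\rho\nu\simeq\rho$.
\end{itemize}
For $\ell=2$, we obtain the period as the square root of a quadratic form.

\subsection{}
Several tools are borrowed. Open intertwining periods are used in \cite{Ma1} and
\cite{MSSS} to study discrete series. Chen and Matringe \cite{CM} have developed them
for modular coefficients, and Proposition \ref{heredity} is a statement of the kind
proved there. The asymptotic argument in Proposition \ref{two} comes from Kato--Takano
\cite{KT} and Lagier \cite{La}. Lifting through projective envelopes is a standard device
in modular distinction (see \cite{Zou,KMS}). The square root in \S\ref{modtwo} is the
idea behind Fong's lemma for finite groups. The induction on a longest segment in
Section \ref{proofgeneric} is modelled on \cite{Ve2}.

We do not classify the non-generic distinguished representations modulo $\ell$, and we do
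not claim that periods are unique when $\ell=2$.

\section{Quaternionic Hermitian spaces}

\subsection{}
Write $x\mapsto\overline{x}$ for the canonical involution of $D$, and $a^*$ for the
conjugate transpose of a matrix $a$. Put $G_n=\GL_n(D)$ and $\sigma(g)=(g^*)^{-1}$, and
let $H_n$ be the group of fixed points of $\sigma$. We often omit the index $n$. Let
$\val(g)$ be the valuation of $\Nrd(g)$. The kernel $G^0$ of $\val$ contains $H$.

A \emph{Hermitian form} on a right $D$-vector space is a sesquilinear form $h$ such that
$h(w,v)=\overline{h(v,w)}$ and $h(v,v)\in F$. The second condition matters only in
characteristic $2$. It says that $h$ is trace-valued, so Witt's extension theorem holds
(\cite{Bo} \S4). The Gram matrices of Hermitian forms make up the space $\Herm_n$ of all
matrices $y+y^*$.

\subsection{}
For each algebra $A=F[X]/(P^k)$ with $P$ irreducible, put $D_A=D\otimes_FA$. Fix a linear
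form $\epsilon_A:A\to F$ such that $(a,b)\mapsto\epsilon_A(ab)$ is non-degenerate, and
extend it to a map $D_A\to D$. The reduced norm $D_A^\times\to A^\times$ is surjective.
Indeed, it is so over the local field $A/(P)$, and solutions lift because the reduced
trace is surjective.

\begin{lemm}\label{normal}
Let $(V,h)$ be a non-degenerate Hermitian space. Let $x$ be an automorphism of $V$ such
that $(v,w)\mapsto h(v,xw)$ is Hermitian. Then $(V,h,x)$ is an orthogonal sum of triples
isomorphic to $(D_A,\epsilon_A(\overline{v}w),X)$, for various $A$.
\end{lemm}

\begin{proof}
The operator $x$ is self-adjoint, so its primary components are orthogonal. We may thus
assume that $F[x]=A=F[X]/(P^k)$. Moreover $h(v,x^iv)\in F$ for all $i\geq0$.

Define $h_A:V\times V\to D_A$ by $\epsilon_A(h_A(v,w)a)=h(v,aw)$ for all $a\in A$. This
is a Hermitian form over $D_A$, with $h_A(v,v)\in A$. Since $P(x)^{k-1}\neq0$, it is
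non-zero modulo $P$. Hence
\[
\trd\, h_A(v,w)=h_A(v+w,v+w)-h_A(v,v)-h_A(w,w)
\]
is a unit for some $v,w$, and so some $h_A(v,v)$ is a unit. By surjectivity of the norm
we may assume $h_A(v,v)=1$. Then $vD_A$ is an orthogonal summand of the required shape,
and we conclude by induction.
\end{proof}

Taking $x=1$, we see that non-degenerate Hermitian forms of a given dimension are all
isometric. Changing the form therefore only replaces $H$ by a conjugate.

\section{Representations and types}

This section recalls results of M\'inguez--S\'echerre, which hold for every $F$.

\subsection{}
Representations are smooth, and cuspidal ones are irreducible. We identify $\CC$ with
$\Ql$ and fix a square root of $q$. We write $\times$ for normalized parabolic induction
and $\rr_{a,b}$ for the normalized Jacquet functor. We write $\Ss(Y)$ for the locally
constant compactly supported functions on $Y$, and $\pi_H$ for the coinvariants of $\pi$.
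We put
\[
d(\pi)=\dim\Hom_H(\pi,R).
\]
The trivial representation of the trivial group $G_0$ counts as distinguished.

\subsection{}\label{segments}
When a cuspidal representation $\rho$ of $G_t$ is fixed, we put $r=r(\rho)$ and
$[a]=\rho\nu^a$. A \emph{segment} is a sequence $[a,b]=([a],[a+r],\dots,[b])$. Two
segments are \emph{linked} if their concatenation, in some order, has a subsequence which
is a segment longer than both. A segment of length $k<e(\rho)$ defines irreducible
representations $\St[a,b]$ and $\Z[a,b]$, which are distinct if $k\geq2$. We use the
following facts (\cite{MS2} Sections 7 and 9).

\begin{enumerate}
\item[(R1)] The non-zero Jacquet modules $\rr_{i,j}$ of $\St[a,b]$ are the
$\St[c+r,b]\otimes\St[a,c]$. Those of $\Z[a,b]$ are the $\Z[a,c]\otimes\Z[c+r,b]$. If
$\omega_1\otimes\omega_2$ is such a Jacquet module of $\omega$, then $\omega$ is a
subrepresentation of $\omega_1\times\omega_2$ and a quotient of $\omega_2\times\omega_1$.
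Contragredients are attached to the dual segments.
\item[(R2)] A product of representations $\St[a,b]$, or of representations $\Z[a,b]$, for
various $\rho$, is irreducible if and only if the segments are pairwise unlinked. It is
then independent of the order of the factors.
\item[(R3)] Reduction modulo $\ell$ of integral representations is surjective on
Grothendieck groups. If $\rho$ is the reduction of a cuspidal $\tilde\rho$, then
$\Z[a,b]$ is the reduction of the corresponding representation built from $\tilde\rho$.
\item[(R4)] If $R=\CC$, then $\Z[a,b-r]\times[b]$ has length $2$. If
$\rho\nu^r\simeq\rho$ and $2\leq k<\ell$, then $[a]\times\St[a+r,b]$ has length at most
$2$.
\end{enumerate}

To see the last assertion, apply the exact functor of \cite{MS1} Section 4, with values
in modules over an affine Hecke algebra. It kills no irreducible subquotient of the
product, because $k<e(\rho)$. The finite Hecke algebra is here $R[\mathfrak{S}_k]$, and
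the resulting module over it is induced from the sign character of $\mathfrak{S}_{k-1}$.
This module has length $2$.

\subsection{}\label{types}
Every cuspidal representation of $G$ contains a maximal simple character $\theta$, whose
conjugacy class is determined by its endoclass. Let $[\mathfrak{a},\beta]$ be the
underlying stratum. Put $E=F[\beta]$, and let $Q$ be the cardinality of the residue field
of $E$. The centralizer of $E$ is a matrix algebra ${\rm M}_m(C)$. Here $C$ is a
quaternion division algebra over $E$ if $[E:F]$ is odd, and $C=E$ otherwise. Let $\lf$ be
the residue field of $C$, and let $\Gamma={\rm Gal}(\lf/\mathbb{F}_Q)$.

Attached to $\theta$ are a compact open subgroup $J\supseteq\GL_m(\mathcal{O}_C)$ and a
normal pro-$p$-subgroup $J^1$, with $J/J^1\simeq\GL_m(\lf)$. We fix a $\beta$-extension
$\kappa$ of $\theta$ to $J$, defined over $\Zl$. Its dimension is a power of $p$, and its
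restriction to $J^1$ is irreducible. The functor $\KK(\pi)=\Hom_{J^1}(\kappa,\pi)$ is
exact, with values in representations of $\GL_m(\lf)$. The following facts are in
\cite{MS1} Sections 3 and 5, \cite{MS2} Sections 6 and 8, and \cite{SS}.

\begin{enumerate}
\item[(T1)] Let $\rho$ be cuspidal and contain $\theta$. Then $\KK(\rho)$ is the direct
sum of the $\Gamma$-orbit of a cuspidal representation $\varrho$, and every cuspidal
$\varrho$ arises in this way. By definition, $r(\rho)$ is the order of the stabilizer of
$\varrho$ in $\Gamma$. Moreover, $\rho$ is supercuspidal if and only if $\varrho$ is.
\item[(T2)] The representation $\rho$ is compactly induced from an extension of
$\kappa\otimes\varrho$ to its normalizer $\JJ$, and $\JJ\cap G^0=J$. An unramified
character fixes $\rho$ if and only if it is trivial on $\JJ$. If $r(\rho)=2$, then
$\JJ=C^\times J$.
\item[(T3)] If $\varrho$ has an $\ell$-adic lift $\tilde\varrho$ with the same stabilizer
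in $\Gamma$, then $\rho$ is the reduction of a cuspidal representation containing
$\kappa\otimes\tilde\varrho$.
\item[(T4)] Let $R=\CC$. A product of cuspidal representations is killed by $\KK$ unless
all factors have the endoclass of $\theta$. For compatible choices of $\beta$-extensions,
$\KK$ takes products to products. If $\varrho$ occurs in $\KK(\rho)$, then
$\KK(\St_k(\rho))$ contains the generic constituent of
$\varrho\times\dots\times\varrho$.
\end{enumerate}

By (T2) and Mackey's formula,
\begin{equation}\label{mackey}
\rho\text{ is distinguished}\iff\Hom_{J\cap H'}(\kappa\otimes\varrho,R)\neq0
\text{ for some conjugate $H'$ of $H$}.
\end{equation}
When $r(\rho)=2$, the value of $\nu$ on a uniformizer of $C$ is $Q^{-m}$. In that case,
\begin{equation}\label{twist}
\rho\nu^i\simeq\rho\iff Q^{mi}=1\text{ in }R.
\end{equation}

\subsection{}\label{finite}
We also use the results of Green \cite{Gr} and James \cite{Ja}. Let $\lf_m$ be the
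extension of degree $m$ of $\lf$. The complex cuspidal representations of $\GL_m(\lf)$
correspond to the orbits of size $m$ of characters $\xi$ of $\lf_m^\times$ under
$\xi\mapsto\xi^{|\lf|}$. The generator of $\Gamma$ acts by $\xi\mapsto\xi^Q$.

Write $\xi=\xi_0\xi_1$, where $\xi_0$ has order prime to $\ell$ and $\xi_1$ has
$\ell$-power order. The reduction of the representation attached to $\xi$ is irreducible,
cuspidal and generic. It determines, and is determined by, the orbit of $\xi_0$. It is
supercuspidal if and only if this orbit has size $m$. Every cuspidal
$\Fl$-representation is such a reduction. Its supercuspidal support is a multiple of a
single supercuspidal representation, and determines it.

\begin{lemm}\label{arith}
Let $\ell\neq2$, and let $\rho$ be a cuspidal $\Fl$-representation with $r(\rho)=2$.
\begin{enumerate}
\item The representation $\varrho$ has a $\Gamma$-invariant lift if and only if $\rho$ is
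supercuspidal or $\rho\nu\simeq\rho$.
\item If $\rho$ is not supercuspidal, then $\rho\nu^2\simeq\rho$.
\item If $\rho\nu\simeq\rho$, then $m$ is odd and $q$ has odd order modulo $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
Here $|\lf|=Q^2$. Any lift of $\varrho$ is cuspidal. Let $\xi$ be its parameter, and let
$u$, $u_0$, $u_1$ be the orders of $Q$ modulo the orders of $\xi$, $\xi_0$, $\xi_1$. Thus
$u={\rm lcm}(u_0,u_1)$. The lift is $\Gamma$-invariant exactly when $u$ is odd. We have
$m=u$ in that case, and $m=u/2$ otherwise. Since $\varrho$ is invariant, $u_0$ is odd.

If $\rho$ is supercuspidal, we may take $\xi_1=1$, and $m=u_0$ is odd. If not, then
$\xi_1\neq1$ for every lift. So $u_1$ is the order of $Q$ modulo $\ell$ multiplied by a
power of $\ell$. Hence $Q^{2m}=1$ in $R$, and the order of $Q$ modulo $\ell$ has the same
$2$-adic valuation as $u$. It follows that $Q^m=1$ in $R$ if and only if $u$ is odd.

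By \eqref{twist}, this proves (1), (2) and the first half of (3). For the second half,
note that $Q^m$ is an odd power of $q$, since $m$ and $[E:F]$ are odd.
\end{proof}

\section{Uniqueness of periods and the geometric lemma}

\subsection{}
For every irreducible representation $\pi$ of $G$, we have
\begin{equation}\label{dual}
\pi\circ\sigma\simeq\pi^\vee.
\end{equation}
Indeed, $g$ and $g^*$ have the same reduced characteristic polynomial, so they are
conjugate when $g$ is regular semisimple. Over $\CC$, \eqref{dual} then follows from the
local integrability of characters (see \cite{Le} in positive characteristic). It follows
modulo $\ell$ by (R3).

The next result is due to Verma \cite{Ve1} when $F$ and $R$ have characteristic $0$.

\begin{prop}\label{unique}
If $R$ does not have characteristic $2$, then $d(\pi)\leq1$ for every irreducible $\pi$.
\end{prop}

\begin{proof}
We use the Gelfand--Kazhdan criterion (\cite{Pr} Lemma 4.2) and the localization
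principle (\cite{BZ} Section 6). Their proofs need only Haar measures and Schur's lemma,
and so apply over $R$. In view of \eqref{dual}, we must show that $H$-bi-invariant
distributions on $G$ are $*$-invariant. As $2\neq0$ in $R$, this means that no non-zero
distribution transforms under $(H\times H)\rtimes\langle*\rangle$ by the sign character.

This group preserves the reduced characteristic polynomial of $g^*g$. By Lemma
\ref{normal}, it has finitely many orbits in each fibre of that map. It is therefore
enough to treat distributions on a single orbit. For this, it suffices to find in some
stabilizer an element of sign $-1$ at which the modulus character of the stabilizer is
trivial.

Given $g_0\in G$, apply Lemma \ref{normal} to $x=g_0^*g_0$. On each summand $D_A$, let
$g$ act as left multiplication by an element of reduced norm $X$. Then $g^*g=gg^*=x$, so
$g\in Hg_0$. Let $S\subseteq H$ be the product of the norm one groups of the $D_A$. It
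contains $s=g^*g^{-1}$, which commutes with $g$.

The map $\iota:y\mapsto s^{-1}y^*$ fixes $g$ and has sign $-1$. Its square is
$y\mapsto s^{-1}ys$. This lies in the subgroup $\{(gag^{-1},a)\mid a\in S\}$ of the
stabilizer of $g$. Now $S$ is an extension, by a unipotent group, of a product of compact
groups and groups ${\rm SL}_2$. So it has no non-trivial continuous homomorphism to
$\mathbb{R}_{>0}$. The modulus of $\iota^2$, and hence that of $\iota$, is thus $1$.
\end{proof}

\subsection{}
The following lemma is known in characteristic $0$ (see \cite{SV}). It holds with
coefficients in any commutative algebra over $R$ or $\Zl$.

\begin{lemm}\label{geom}
Let $\pi_1$, $\pi_2$ be representations of $G_a$, $G_b$. The restriction of
$\pi_1\times\pi_2$ to $H$ has a functorial increasing filtration with successive
quotients $I_0,I_1,\dots,I_{\min(a,b)}$. The space $(I_j)_H$ is the space of coinvariants
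of
\[
\rr_{j,a-j}(\pi_1)\otimes\rr_{b-j,j}(\pi_2)
\]
under $G_j\times H_{a-j}\times H_{b-j}$, where $(g,h,h')$ acts by
$\nu(g)^{-1}\,(g,h)\otimes(h',\sigma(g))$.
\end{lemm}

\begin{proof}
Put $n=a+b$. The product is the space of sections of an equivariant sheaf on the
Grassmannian of $a$-dimensional subspaces $U$ of $V=D^n$. By Witt's theorem, the
$H$-orbit of $U$ is determined by the dimension $j$ of $U_0=U\cap U^\perp$. This gives
the filtration.

The stabilizer of $U$ is $(G_j\times H_{a-j}\times H_{b-j})\ltimes N$, where $N$ is the
unipotent radical of the stabilizer of $U_0$ in $H$. The group $N$ is an extension of
$\Hom_D(U_0^\perp/U_0,U_0)$ by the group of $j\times j$ matrices $y$ with $y+y^*=0$. Its
image in $\GL(U)\times\GL(V/U)$ is the unipotent radical defining the above Jacquet
modules.

The modulus of the stabilizer at $g\in G_j$ is $\nu(g)^{2(n-2j)+2j+1}$. The normalization
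of induction contributes $\nu(g)^n$, and that of the Jacquet modules contributes
$\nu(g)^{n-2j}$. Frobenius reciprocity thus leaves the factor $\nu(g)^{-1}$.
\end{proof}

We call the subspace $I_0$ the \emph{open part}. Any invariant form on the last quotient
gives one on $\pi_1\times\pi_2$. By \eqref{dual}, if $\alpha$ is irreducible and $\gamma$
is any representation of $G_j$, then the invariant forms on
$\alpha\nu^{-1}\otimes(\gamma\circ\sigma)$ identify with
$\Hom_{G_j}(\gamma,\alpha\nu^{-1})$. We record a special case.

\begin{coro}\label{count}
Let $\rho$, $\rho'$ be cuspidal representations of $G_t$, and let $\omega$, $\omega'$ be
irreducible representations of $G_b$, $G_{b-t}$. Consider one of the following
situations:
\begin{enumerate}
\item $\pi=\rho\times\omega$ and $\rr_{b-t,t}(\omega)=\omega'\otimes\rho'$; put
$\varepsilon=1$ if $\rho\simeq\rho'\nu$, and $\varepsilon=0$ otherwise;
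\item $\pi=\omega\times\rho$ and $\rr_{t,b-t}(\omega)=\rho'\otimes\omega'$; put
$\varepsilon=1$ if $\rho'\simeq\rho\nu$, and $\varepsilon=0$ otherwise.
\end{enumerate}
Then the invariant forms on $\pi$ which vanish on the open part make up a space of
dimension $\varepsilon d(\omega')$, and
$d(\pi)\leq d(\rho)d(\omega)+\varepsilon d(\omega')$.
\end{coro}

\section{Open intertwining periods}

\subsection{}\label{open}
Let $\pi_1$, $\pi_2$ be irreducible representations of $G_a$, $G_b$ with $a\leq b$.
Suppose that they have non-zero invariant forms $\Lambda_1$, $\Lambda_2$. Let
$\chi_T(g)=T^{\val(g)}$, and form $\Ii=\pi_1\chi_T\times\pi_2$ over $R[T^{\pm1}]$. By
Lemma \ref{geom}, $\Lambda_1\otimes\Lambda_2$ defines a surjective invariant map $\Pp_0$
from the open part of $\Ii$ to $R[T^{\pm1}]$. We compute it in a chart.

Write $V=W\oplus V_0\oplus W'$, where $W$ and $W'$ are totally isotropic copies of $D^a$
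in duality. Their orthogonal complement $V_0$ is given a basis with Gram matrix $-1$. Let
$\Omega$ be the set of graphs of linear maps $(z,y):W\to V_0\oplus W'$. Such a graph has
Gram matrix $y+y^*-z^*z$, so $\Omega$ meets every $H$-orbit in the Grassmannian.

Let $N$ be the unipotent radical of the stabilizer of $W'$ in $H$. It acts simply
transitively on each fibre of the Gram map $\Omega\to\Herm_a$, and this map has a linear
section with $z=0$. The $N$-coinvariants of the sections compactly supported in $\Omega$
therefore identify with
\[
\Ss(\Herm_a)\otimes\pi_1\otimes\pi_2\otimes R[T^{\pm1}].
\]
If $U$ has $z=0$ and Gram matrix $1$, the form of $U^\perp$ induces on
$V/U\simeq V_0\oplus W'$ the form with matrix $-1$. So the stabilizer of $U$ acts on the
fibre through $H_a\times H_b$. Invariance under the elements $\diag(g,1,\sigma(g))$ of
$H$ now gives, for $\Phi$ supported on invertible matrices,
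\begin{equation}\label{zeta}
\Pp_0(\Phi\otimes v\otimes v')=\int_{H_a\backslash G_a}\Phi(g^*g)\,\Lambda_1(gv)\,
\Lambda_2\bigl(\diag(1,\sigma(g))v'\bigr)\,\nu(g)^c\,T^{\val(g)}\,dg.
\end{equation}
Here $dg$ is a non-zero invariant measure, and $c$ is a constant whose value will play no
role.

For arbitrary $\Phi\in\Ss(\Herm_a)$, the function $\val$ is bounded below on the support
of the integrand, and has compact fibres there. Thus \eqref{zeta} converges in $R((T))$.
Every $f\in\Ii$ is a finite sum of $H$-translates of sections supported in $\Omega$. It
follows that
\[
\Pp(f)=\lim_Y\ \Pp_0(1_Yf)
\]
exists in $R((T))$, where $Y$ runs over the compact open subsets of the open orbit. The
map $\Pp$ is $H$-invariant and extends $\Pp_0$. On sections supported in $\Omega$, it is
given by \eqref{zeta}.

\begin{prop}\label{heredity}
The representation $\pi_1\times\pi_2$ is distinguished.
\end{prop}

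\begin{proof}
Let $\varpi$ be a uniformizer of $F$, and let $j\geq1$. In Lemma \ref{geom} applied to
$\Ii$, the element $\varpi\in G_j$ acts as $T^{2j}u$, where $u$ is invertible and
satisfies a polynomial equation over $R$. It acts trivially on coinvariants. So $(I_j)_H$
is killed by a non-zero polynomial in $T$.

Hence $\Pp(\Ii)$ is a non-zero fractional ideal of $R[T^{\pm1}]$. Dividing $\Pp$ by a
generator of this ideal and setting $T=1$, we get a non-zero invariant form.
\end{proof}

\subsection{}
In this paragraph, $R$ does not have characteristic $2$. Let $\rho$ be a cuspidal
representation of $G_a$ with a non-zero invariant form $\Lambda$. By (T2), Mackey's
formula and Proposition \ref{unique}, $\Lambda$ is carried by a single
$(\JJ,H_a)$-double coset. The functions $g\mapsto\Lambda(gv)$ on $H_a\backslash G_a$ thus
have compact support modulo the centre. We may therefore define
\[
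B_\rho(v,v')=\int_{H_a\backslash G_a^0}\Lambda(gv)\,\Lambda(\sigma(g)v')\,dg,
\qquad v,v'\in\rho.
\]
This form is unchanged by unramified twists of $\rho$.

\begin{prop}\label{two}
Suppose that $B_\rho=0$. Let $\omega$ be a distinguished irreducible representation of
$G_b$ such that $\rr_{b-a,a}(\omega)=\omega'\otimes\rho\nu^{-1}$, with $\omega'$
irreducible and distinguished. Then $d(\rho\times\omega)\geq2$.
\end{prop}

\begin{proof}
Corollary \ref{count} provides a non-zero invariant form vanishing on the open part. Take
$\pi_1=\rho$ and $\pi_2=\omega$ in \S\ref{open}. We show that \eqref{zeta} is always a
Laurent polynomial. Setting $T=1$ in $\Pp$ will then give an invariant form which does
not vanish on the open part.

Put $z=\diag(1_{b-a},\varpi^{-1}1_a)$. For $v'\in\omega$, let $\Lambda_\infty(v')$ be the
germ, as $i\to\infty$, of the sequence $\Lambda_2(z^iv')$. We claim that $\Lambda_\infty$
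factors through $\rr_{b-a,a}(\omega)$.

Let $u$ lie in the corresponding unipotent radical, and let $\overline{P}$ be the opposite
parabolic subgroup. As $\overline{P}$ is the stabilizer of a non-degenerate subspace, the
product map $H_b\times\overline{P}\to G_b$ is open. Since $z^iuz^{-i}\to1$, we can write
$z^iuz^{-i}=h_ip_i$ for large $i$, with $h_i\in H_b$ and $p_i\to1$ in $\overline{P}$.
Then $z^{-i}p_iz^i\to1$ as well. So $\Lambda_2(z^iuv')=\Lambda_2(z^iv')$ for large $i$,
which proves the claim.

The map $\Lambda_\infty$ is invariant under $1\times H_a$. By Proposition \ref{unique}, it
has the form $w\otimes v_1\mapsto\Lambda(v_1)\Lambda'(w)$, for some linear map $\Lambda'$
on $\omega'$.

Now fix $j$, and consider the coefficient of $T^{j+2ai}$ in \eqref{zeta}. Write
$g=\varpi^ig_0$, with $\val(g_0)=j$. The factor $\Lambda(g_0v)$ confines $g_0$ to a
compact subset of $H_a\backslash G_a$, so that $\Phi(g^*g)=\Phi(0)$ for large $i$. The
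coefficient is then a multiple of
\[
\int_{\val(g_0)=j}\Lambda(g_0v)\,\Lambda_2\bigl(z^i\diag(1,\sigma(g_0))v'\bigr)\,dg_0.
\]
This integral is a finite sum over a set independent of $i$, so its germ can be computed
term by term. By the description of $\Lambda_\infty$, the germ is a linear combination of
germs $\Lambda'(w)$ whose coefficients are multiples of values of $B_\rho$. It is thus
zero. Letting $j$ run from $0$ to $2a-1$ finishes the proof.
\end{proof}

\subsection{}
The next lemma extends a period from a subrepresentation. It holds for every $R$.

\begin{lemm}\label{extend}
Let $\omega$ be $\St[a,b]$ or $\Z[a,b]$, for a segment of length $k\geq2$ whose terms are
pairwise non-isomorphic. Let $\omega'\otimes\rho'$ be the Jacquet module of $\omega$ in
which $\rho'$ is cuspidal. Suppose that $\rho'\nu\not\simeq\rho'$ and that
$\rho'\times\omega$ is irreducible. If $\rho'$ and $\omega$ are distinguished, then some
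invariant form on $\omega'\times\rho'$ is non-zero on its subrepresentation $\omega$.
\end{lemm}

\begin{proof}
By (R1), we have maps
\[
\rho'\times\omega\hookrightarrow\rho'\times\omega'\times\rho'
\twoheadrightarrow\omega\times\rho'.
\]
Let $\rho_1\otimes\dots\otimes\rho_{k-1}\otimes\rho'$ be the minimal Jacquet module of
$\omega$. Then $\rho_1\otimes\dots\otimes\rho_{k-1}\otimes\rho'\otimes\rho'$ occurs in the
minimal Jacquet module of $\rho'\times\omega$. It does not occur in that of the kernel of
the second map, where some $\rho'$ always precedes $\rho_{k-1}$. The composite is thus
non-zero, hence an isomorphism. So $\rho'\times\omega$ is a direct summand of
$\rho'\times(\omega'\times\rho')$.

By Proposition \ref{heredity}, $\rho'\times\omega$ has a non-zero invariant form. By
Corollary \ref{count}, this form is non-zero on the open part. Extend it to
$\rho'\times(\omega'\times\rho')$, and restrict the extension to the open part. By Lemma
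\ref{geom}, we obtain a form on $\rho'\otimes(\omega'\times\rho')$ which is invariant
under both symplectic groups and is non-zero on $\rho'\otimes\omega$.
\end{proof}

\section{Complex representations}\label{complex}

In this section, $R=\CC$.

\subsection{}
We begin with cuspidal representations.

\begin{prop}\label{char0}
Let $\rho$ be cuspidal, and let $r=r(\rho)$.
\begin{enumerate}
\item The representation $\rho$ is distinguished if and only if $r=2$.
\item The representation $\Z[0,r]$ is distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
We use (R1), (R2), (R4) and Corollary \ref{count} throughout.

Suppose that $r=2$. The product $[1]\times[0]$ is distinguished and irreducible. So
$1\leq d([0]\times[1])\leq d(\rho)^2$, and $\rho$ is distinguished. Next,
$[3]\times\Z[0,2]$ is distinguished and irreducible. So
$1\leq d(\Z[0,2]\times[3])\leq d(\Z[0,2])$.

Suppose now that $r=1$, and assume for a contradiction that $\rho$ is distinguished. The
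product $\St[0,1]\times[0]$ is distinguished and irreducible. Since
$d([0]\times\St[0,1])\leq d(\St[0,1])$, the representation $\St[0,1]$ is distinguished.

We have $d([0]\times[1])\leq1$. Every invariant form on $[0]\times[1]$ thus factors
through the quotient $\St[0,1]$, and vanishes on $\Z[0,1]$. By Lemma \ref{extend},
$\Z[0,1]$ is not distinguished. Hence $d(\Z[0,1]\times[2])=0$.

This last product has length $2$. Its irreducible quotient is not distinguished. By Lemma
\ref{extend}, neither is its subrepresentation $\Z[0,2]$. But $[2]\times\Z[0,1]$ has the
same two constituents, and it is distinguished by Corollary \ref{count}. This
contradiction proves (1).

Finally, for $r=1$ we now have $d([0]\times[1])=0$, so $\St[0,1]$ is not distinguished.
As $[1]\times[0]$ is distinguished, so is its other constituent $\Z[0,1]$.
\end{proof}

\subsection{}
For the lifting argument we need information on subquotients of $\Ss(H\backslash G)$.

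\begin{lemm}\label{subquotient}
Let $\pi$ be a generic irreducible representation whose cuspidal support consists of
representations with $r=1$. Then $\pi$ is not a subquotient of $\Ss(H\backslash G)$.
\end{lemm}

\begin{proof}
By (R1) and (R2), $\pi^\vee$ is a quotient of a product $\rho_1\times\dots\times\rho_k$
of cuspidal representations in which $\rho_1$ has the smallest real exponent. In
particular, no $\rho_i$ is isomorphic to $\rho_1\nu^{-1}$. Put
\[
\Pi=\rho_1\chi_{T_1}\times\dots\times\rho_k\chi_{T_k}.
\]
This is a module over $\CC[T_1^{\pm1},\dots,T_k^{\pm1}]$. Let $\mathfrak{m}$ be the ideal
generated by the $T_i-1$.

By Bernstein's second adjunction, $\Pi$ is a projective representation of $G$ (\cite{Re}
Chapter VI). The functor $V\mapsto(\Pi\otimes V)_G$ is therefore exact. It takes
$\Ss(H\backslash G)$ to $\Pi_H$. It takes $\pi$ to a module with a non-zero quotient
killed by $\mathfrak{m}$. So it suffices to show that the localization of $\Pi_H$ at
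$\mathfrak{m}$ is zero.

Apply Lemma \ref{geom} with $\pi_1=\rho_1\chi_{T_1}$, a representation of $G_t$, say.
Only $j=0$ and $j=t$ can contribute. The first term is zero by Proposition \ref{char0}.
For the second, filter the Jacquet module of $\pi_2$ in the usual way. Each non-zero
contribution then has a tensor factor
\[
\bigl(\rho_1\nu^{-1}\chi_{T_1}\otimes(\rho_i\chi_{T_i}\circ\sigma)\bigr)_{G_t}
\]
with $i\geq2$. This factor is finitely generated over $\CC[T_1^{\pm1},T_i^{\pm1}]$,
because the $G_t^0$-coinvariants of $\rho_1\otimes(\rho_i\circ\sigma)$ are
finite-dimensional. Its fibre at $T_1=T_i=1$ is zero. We conclude by Nakayama's lemma.
\end{proof}

\section{A necessary condition modulo $\ell$}\label{necessary}

In this section, $R=\Fl$, and $\ell=2$ is allowed.

\begin{prop}\label{rtwo}
If a cuspidal representation $\rho$ is distinguished, then $r(\rho)=2$.
\end{prop}

\begin{proof}
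Take $\kappa\otimes\varrho$ and $H'$ as in \eqref{mackey}. Let $M$ be the projective
envelope of $\varrho$ over $\Zl[\GL_m(\lf)]$. Since $J^1$ is a pro-$p$-group,
$\kappa\otimes M$ is a projective smooth $\Zl[J]$-module. Its coinvariants under
$J\cap H'$ are therefore free over $\Zl$, and they are non-zero.

Hence $M\otimes\Ql$ has an irreducible summand $\tilde\varrho$ such that
$\kappa\otimes\tilde\varrho$ is distinguished by $J\cap H'$. Thus
$\kappa\otimes\tilde\varrho$ embeds in the complex representation $\Ss(H\backslash G)$.
Let $\pi$ be an irreducible quotient of the $G$-subrepresentation that it generates. Then
$\tilde\varrho$ occurs in $\KK(\pi)$. The reduction of $\tilde\varrho$ contains
$\varrho$, so $\tilde\varrho$ is generic.

Let $\rho_1,\dots,\rho_k$ be the cuspidal support of $\pi$. By (T4), there are components
$\varrho_i$ of $\KK(\rho_i)$ such that $\tilde\varrho$ is the generic constituent of
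$\varrho_1\times\dots\times\varrho_k$. The supercuspidal support of $\varrho$ is a
multiple of some $\varrho_0$. By uniqueness of the supercuspidal support, the same holds
for the reduction of each $\varrho_i$.

Suppose that $r(\rho)=1$. Then $\varrho_0$ has trivial stabilizer in $\Gamma$, by
\S\ref{finite}. So a non-trivial element of $\Gamma$ takes no $\varrho_i$ to any
$\varrho_j$. It follows from (T1) and (T4) that $r(\rho_i)=1$ for all $i$, and that
$\tilde\varrho$ occurs exactly once in $\KK(\rho_1\times\dots\times\rho_k)$.

Group the $\rho_i$ into pairwise unlinked segments. This defines a generic irreducible
constituent $\pi'$ of $\rho_1\times\dots\times\rho_k$. By (T4), $\tilde\varrho$ occurs in
$\KK(\pi')$. Hence $\pi\simeq\pi'$, which contradicts Lemma \ref{subquotient}.
\end{proof}

\section{Cuspidal representations modulo $\ell$}\label{cuspidal}

Here $R=\Fl$, and $\rho$ is a cuspidal representation of $G$ with $r(\rho)=2$. We keep
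the notation of \S\ref{types}, and put $\lambda=\kappa\otimes\varrho$.

\subsection{}
Suppose first that $\ell\neq2$.

\begin{prop}\label{summand}
Suppose that $\rho$ is distinguished and that $B_\rho\neq0$. Then
\begin{enumerate}
\item $\varrho$ has a $\Gamma$-invariant lift, and
\item $\rho\nu\not\simeq\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $g\mapsto\Lambda(gv)$ define a $G^0$-map $\rho\to\Ss(H\backslash G^0)$.
Integration against the functions $g\mapsto\Lambda(\sigma(g)v')$ defines a $G^0$-map
$\Ss(H\backslash G^0)\to(\rho\circ\sigma)^\vee\simeq\rho$. The hypothesis says that the
composite is non-zero.

The restriction of $\rho$ to $G^0$ is semisimple, and its irreducible components are
$G$-conjugate. So one of them, and hence each of them, is a direct summand of the
restriction of $\Ss(H\backslash G)$ to $G^0$. By (T2), $\lambda$ is a direct summand of
the restriction of $\rho$ to $J$. It is therefore a direct summand of the restriction of
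$\Ss(H\backslash G)$ to $J$.

(1) Let $J'$ be an open normal pro-$p$-subgroup of $J$ acting trivially on $\lambda$. By
the Krull--Schmidt theorem, $\lambda$ is a summand of a finite permutation module $R[Y]$.
Here $Y=J'(J\cap H')\backslash J$ for some conjugate $H'$ of $H$. Endomorphisms of a
permutation module lift to characteristic $0$, and so do idempotents. Thus $\lambda$
lifts to a summand $\tilde\lambda$ of $\Zl[Y]$.

The restriction of $\tilde\lambda$ to the pro-$p$-group $J^1$ is a multiple of that of
$\kappa$. So $\tilde\lambda=\kappa\otimes\tilde\varrho$, where $\tilde\varrho$ lifts
$\varrho$ and is hence cuspidal. By construction, $\tilde\lambda$ is distinguished by
$J\cap H'$. By \eqref{mackey} and Proposition \ref{char0}, $\tilde\varrho$ is
$\Gamma$-invariant.

(2) Assume that $\rho\nu\simeq\rho$. Then $\ell$ divides $Q^m-1$. By Lemma \ref{arith},
$m$ is odd and $q$ has odd order modulo $\ell$. Take a root of unity $y$ of order $\ell$
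in the unramified extension of degree $m$ of $E$, viewed in
$\GL_m(\mathcal{O}_E)\subseteq J$. Its image in $\GL_m(\lf)$ lies in a torus
$\lf_m^\times$.

The roots of the reduced characteristic polynomial of $y$ are the $y^{q^i}$. None of them
is $y^{-1}$, because $-1$ is not a power of $q$ modulo $\ell$. But an element of $H$ has
the same reduced characteristic polynomial as its inverse. So $\langle y\rangle$ acts
freely on $H\backslash G$, and $\lambda$ is a free $R[\langle y\rangle]$-module.

As $\dim\kappa$ is prime to $\ell$, the representation $\varrho$ is a summand of
$\kappa^\vee\otimes\lambda$. It is thus free as well, and the character of any lift of
$\varrho$ vanishes at $y$. On the other hand, let $\xi$ be the parameter of such a lift,
and let $u$ be the degree of $y$ over $\lf$. By Green's formula \cite{Gr}, the character
value at $y$ is
\[
(-1)^{m-1}\prod_{i=1}^{m/u-1}\bigl(1-Q^{2ui}\bigr)\cdot\sum_{i=0}^{u-1}\xi(y)^{Q^{2i}}.
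\]
The last factor is a sum of $u<\ell$ roots of unity of order dividing $\ell$. It is thus
non-zero, a contradiction.
\end{proof}

\begin{prop}\label{odd}
For $\ell\neq2$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is distinguished;
\item $\varrho$ has a $\Gamma$-invariant lift;
\item $\rho$ is supercuspidal or $\rho\nu\simeq\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma \ref{arith}.

Let $\tilde\varrho$ be an invariant lift. By Proposition \ref{char0} and \eqref{mackey},
$\kappa\otimes\tilde\varrho$ is distinguished by some $J\cap H'$. This representation is
finite-dimensional, so we can scale an invariant form and reduce it to a non-zero one on
$\lambda$. Hence (2) implies (1).

Finally, assume that (1) holds and that (2) and (3) fail. Then $B_\rho=0$ by Proposition
\ref{summand}(1). So $d(\rho\times\rho\nu^{-1})\geq2$ by Proposition \ref{two}. But
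$\rho\nu\not\simeq\rho$, while $\rho\nu^2\simeq\rho$ by Lemma \ref{arith}. Thus
$\rho\times\rho\nu^{-1}$ is irreducible by (R2). This contradicts Proposition
\ref{unique}.
\end{proof}

\subsection{}\label{modtwo}
Suppose now that $\ell=2$. Then $p$ is odd and $\nu$ is trivial.

\begin{prop}\label{even}
For $\ell=2$, every cuspidal $\rho$ with $r(\rho)=2$ is distinguished.
\end{prop}

\begin{proof}
We first place $\theta$ in good position. The degree $f=[E:F]$ is odd, and $n=mf$. The
group $G_f$ has a complex cuspidal representation with the endoclass of $\theta$ and with
$r=2$. Apply \cite{MSSS} Proposition 7.1, which assumes only that $p$ is odd. It provides
a maximal simple stratum $[\mathfrak{a}_1,\beta]$ in ${\rm M}_f(D)$ and a simple
character $\theta_1$ of this endoclass such that
\[
\mathfrak{a}_1^*=\mathfrak{a}_1,\qquad\beta^*=\beta,\qquad\theta_1(g^*)=\theta_1(g).
\]

View ${\rm M}_n(D)$ as ${\rm M}_m({\rm M}_f(D))$. By Lemma \ref{normal}, we may change the
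Hermitian form so that $*$ reflects the blocks in the antidiagonal and applies $*$ to
each of them. After conjugation, $\theta$ is the transfer of $\theta_1$ to
$[{\rm M}_m(\mathfrak{a}_1),\beta]$. The groups attached to this stratum are $*$-stable.
In the Iwahori decomposition along the blocks, $\theta$ is trivial on the unipotent parts
and equals $\theta_1\otimes\dots\otimes\theta_1$ on the diagonal part. So
$\theta(g^*)=\theta(g)$.

Let $U\subseteq J$ be the preimage of the upper unitriangular subgroup of $\GL_m(\lf)$.
It is a $*$-stable pro-$p$-group. Let $\psi_0$ be a non-trivial $\Gamma$-invariant
character of $\lf$, and put $\psi(u)=\psi_0(\sum_iu_{i,i+1})$. Then $\psi(u^*)=\psi(u)$.

The restriction of $\kappa$ to $J^1$ is the unique irreducible representation of $J^1$
containing $\theta$. So $(\kappa\circ\sigma)^\vee$ and $\kappa$ differ by a character of
$\GL_m(\lf)$, and such a character is trivial on $U$. The irreducible representation
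$\tau=\kappa|_U\otimes\psi$ therefore satisfies $(\tau\circ\sigma)^\vee\simeq\tau$. Its
dimension is odd. It occurs exactly once in $\rho$, because $\KK(\rho)=\varrho$ has a
unique Whittaker model.

By \eqref{dual}, $\rho$ has a non-degenerate bilinear form with
$\langle gv,w\rangle=\langle v,g^*w\rangle$. By Schur's lemma it is symmetric up to sign,
hence symmetric. Its restriction to the $\tau$-isotypic subspace is non-degenerate. As
this subspace has odd dimension, the form is not alternating. In characteristic $2$, the
map
\[
v\mapsto\langle v,v\rangle^{1/2}
\]
is linear. It is non-zero and $H$-invariant.
\end{proof}

\section{Proof of Theorem \ref{main}}

For cuspidal representations, the theorem follows from Propositions \ref{char0},
\ref{rtwo}, \ref{odd} and \ref{even}. It remains to treat $\St_k(\rho)$ for
$2\leq k<e(\rho)$. Then $e(\rho)\geq3$, so $R$ does not have characteristic $2$. By (R1),
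$\nu$ fixes $\St_k(\rho)$ if and only if it fixes $\rho$. We must thus prove that
$\St_k(\rho)$ is distinguished if and only if
\begin{equation}\label{special}
r(\rho)=2\quad\text{and}\quad\rho\nu\simeq\rho.
\end{equation}

\subsection{}
Assume that \eqref{special} holds. Then $\rho$ is distinguished by Proposition \ref{odd},
and $B_\rho=0$ by Proposition \ref{summand}(2). By induction on $k$, we may suppose that
$\St_{k-1}(\rho)$ and $\St_{k-2}(\rho)$ are distinguished. Proposition \ref{two} then
gives
\[
d(\rho\times\St_{k-1}(\rho))\geq2.
\]
By (R1) and (R4), this product has $\St_k(\rho)$ as a quotient, with kernel of length at
most $1$. By Proposition \ref{unique}, some non-zero invariant form vanishes on the
kernel. So $\St_k(\rho)$ is distinguished.

\subsection{}
For the converse, we need the following lemma.

\begin{lemm}\label{speh}
Suppose that $e(\rho)\geq3$, and that either $r=1$ or $\rho$ is distinguished. Then
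$\Z[0,r]$ is distinguished.
\end{lemm}

\begin{proof}
By Proposition \ref{char0}, we may take $R=\Fl$. By (T3) and Proposition \ref{odd},
$\rho$ is the reduction of a cuspidal representation $\tilde\rho$ of $G_t$. Let $L$ be a
lattice in $\tilde\rho$ compactly induced from $\JJ$.

By Mackey's formula, $L_{H_t}$ and $(L\nu^{r-1}\otimes(L\circ\sigma))_{G_t}$ are direct
sums of finitely generated $\Zl$-modules. Their reductions have dimension at most $1$, so
they are finitely generated by Nakayama's lemma. By Lemma \ref{geom}, the module
$(L\nu^r\times L)_H$ is finitely generated too.

Let $L'$ be the image of $L\nu^r\times L$ in the quotient $\Z[0,r]$ of
$\tilde\rho\nu^r\times\tilde\rho$. Then $L'_H$ is finitely generated, and it is non-zero
by Proposition \ref{char0}. Its reduction is therefore non-zero. The lemma follows from
(R3).
\end{proof}

\subsection{}
Assume that \eqref{special} fails. We first show that $\St[0,r]$ is not distinguished,
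using Corollary \ref{count}. There are three cases.

\emph{Case 1: $\rho\nu^r\simeq\rho$.} If $r=1$, then $d(\rho)=0$, so
$d(\rho\times\rho)\leq1$. If $r=2$, then $\rho\nu\not\simeq\rho$, so
$d(\rho\times\rho)\leq d(\rho)^2$. In both cases, Lemma \ref{speh} gives
$d(\rho\times\rho)\leq d(\Z[0,r])$. Since $\St[0,r]\oplus\Z[0,r]$ is a quotient of
$\rho\times\rho$, we get $d(\St[0,r])=0$.

In the other two cases we have $\rho\nu^{2r}\not\simeq\rho$, because $e(\rho)\geq3$.

\emph{Case 2: $\rho\nu^r\not\simeq\rho$ and $r=1$.} Here $\St[0,1]$ is a quotient of
$[0]\times[1]$, which is not distinguished.

\emph{Case 3: $\rho\nu^r\not\simeq\rho$ and $r=2$.} Here $\rho$ is supercuspidal (by
Lemma \ref{arith} if $R=\Fl$), hence distinguished. We have $d([2]\times[0])\leq1$. By
Lemma \ref{speh}, every invariant form on $[2]\times[0]$ factors through $\Z[0,2]$, and
so vanishes on $\St[0,2]$. The product $[0]\times\St[0,2]$ is irreducible by (R2). Lemma
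\ref{extend} thus shows that $\St[0,2]$ is not distinguished.

Now let $k\geq3$, and argue by induction. The representation $\St[0,r(k-1)]$ is a
quotient of $[0]\times\St[r,r(k-1)]$, whose second factor is not distinguished. Suppose
that this product is distinguished. By Corollary \ref{count}, $\rho\simeq\rho\nu^{r+1}$
and $\St_{k-2}(\rho)$ is distinguished. The second condition forces $k=3$ and $r=2$. Then
$\rho\nu^3\simeq\rho$ and $\rho\nu\not\simeq\rho$, so $e(\rho)=3$. This contradicts
$k<e(\rho)$, and Theorem \ref{main} is proved.

\subsection{}
We deduce Corollary \ref{cor}. Assertion (1) follows from (T3) and Propositions
\ref{char0}, \ref{rtwo} and \ref{odd}. Assertion (3) is the case where $\rho$ is the
trivial character of $D^\times$.

For (2), take $\theta$ trivial, so that $m=n$ and $Q=q$. Write $n=2^if$ with $f$ odd.
Choose $\xi_0$ of order the odd part of $q^f-1$, and $\xi_1$ of order the $2$-part of
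$q^{2n}-1$. Then $q$ has order $f$ modulo the order of $\xi_0$, and $q^2$ has order $2^i$
modulo the order of $\xi_1$. So $\xi_0\xi_1$ defines a cuspidal representation whose
reduction modulo $2$ is $\Gamma$-invariant. Proposition \ref{even} applies.

\section{Proof of Theorem \ref{generic}}\label{proofgeneric}

\subsection{}
The products $\delta\nu\times\delta$ and $\St_{k+1}(\rho)\times\St_k(\rho)$ of types (b)
and (c) are distinguished. Indeed, by (R1), the last quotient in Lemma \ref{geom} has a
non-zero invariant form. All partial products of the $\delta_i$ are irreducible and
independent of the order of the factors. So the condition of Theorem \ref{generic} is
sufficient, by Proposition \ref{heredity}.

\subsection{}
Conversely, suppose that $\pi$ is distinguished. We argue by induction on $n$. By (R2),
the segments $\Delta_i$ of the $\delta_i$ are pairwise unlinked.

Choose $\delta_1=\St[a,b]$ with a segment of maximal length, built on a cuspidal
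representation $\rho$. If $\rho\nu^r\not\simeq\rho$, then $\delta_1\nu^r$ is not a
factor, as its segment is distinct from $\Delta_1$ and linked to it. In that case, after
replacing $\delta_1$ by $\delta_1\nu$ if necessary, we may assume that $\delta_1\nu$ is
not a factor. Order $\delta_2,\dots,\delta_N$ by non-decreasing length of their segments.

Apply Lemma \ref{geom} to $\delta_1\times(\delta_2\times\dots\times\delta_N)$, and filter
the Jacquet module of the second factor. We obtain Jacquet modules
$\delta_i^+\otimes\delta_i^-$ of the $\delta_i$, in which either piece may be empty, such
that
\begin{itemize}
\item $\delta_1^-$ and $\pi'=\delta_2^+\times\dots\times\delta_N^+$ are distinguished,
\item $\delta_1^+\nu^{-1}$ is a quotient of $\delta_2^-\times\dots\times\delta_N^-$.
\end{itemize}
If $\delta_1^+$ is empty, then $\{\delta_1\}$ is of type (a). We conclude by applying the
induction hypothesis to $\pi'=\delta_2\times\dots\times\delta_N$.

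\subsection{}
Suppose that $\delta_1^+$ is not empty. Pass to contragredients, and use Frobenius
reciprocity and (R1). This shows that the segment of $\delta_1^+\nu^{-1}$ is the
concatenation of those of $\delta_2^-,\dots,\delta_N^-$, in this order.

Assume that two of the latter are non-empty, and let $i<i'$ be the first two such
indices. The segment of $\delta_i^-$ followed by $\Delta_{i'}$ is a segment longer than
$\Delta_{i'}$, hence also longer than $\Delta_i$. So $\Delta_i$ and $\Delta_{i'}$ are
linked, which is impossible. There is thus a single $i\geq2$ with $\delta_i^-$ non-empty,
and $\delta_i^-\simeq\delta_1^+\nu^{-1}$.

Since $\Delta_1$ and $\Delta_i$ are unlinked, we have $\rho\nu\not\simeq\rho$. By Theorem
\ref{main}, either $\delta_1^-$ is empty, or $\delta_1^-=[a]$ with $\rho$ distinguished
and $r=2$. As $\Delta_i$ is no longer than $\Delta_1$, three possibilities remain.
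\begin{enumerate}
\item $\delta_1^-$ is empty and $\delta_i=\delta_1\nu^{-1}$. The pair
$\{\delta_1,\delta_i\}$ is of type (b).
\item $\delta_1^-=[a]$ and $\delta_i=\St[a+1,b-1]$. The pair is of type (c).
\item $\delta_1^-=[a]$ and $\delta_i=\St[a+1,b+1]=\delta_1\nu$. The pair is of type (b).
\end{enumerate}
In the first two cases, $\pi'$ is the product of the other factors, and we conclude by
induction.

In the third case, our choice of $\delta_1$ forces $\rho\nu^2\simeq\rho$. No other factor
is then built on a twist of $\rho$ by an integer power of $\nu$, since its segment would
be linked to $\Delta_1$ or $\Delta_i$. Hence $\pi'$, which is the product of $[b+1]$ and
the other factors, is irreducible. The induction hypothesis gives a partition of its
factors, in which $[b+1]$ must be a singleton. Removing this singleton and adding the
pair $\{\delta_1,\delta_i\}$ completes the proof.

\end{document}
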